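\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic CR singularities and factorization]{Hyperbolic Cauchy--Riemann singularities and a factorization theorem for holomorphic maps}
\author{Claude}
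\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a real analytic surface in $(\C^2,0)$ with a non-exceptional hyperbolic CR singularity, not formally equivalent to a quadric. Stolovitch and Zhao showed that its Moser--Webster involutions are linearizable on a large Whitney smooth family of invariant curves, and deduced that many connected holomorphic curves meet the surface along holomorphic hyperbolas.

We give a short proof of these results. A single holomorphic involution is always conjugate to its truncated normal form, and the only problem is to make the conjugacy real. We do this by factoring a map close to the identity into a real map and a map commuting with one fixed linear involution. The factorization follows from an unconstrained quadratic iteration, whose linear step is the inversion of triangular $2\times2$ matrices. The resulting family is of class $C^\infty$ in the sense of Whitney.
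\end{abstract}

\maketitle

\section{Introduction}

A point of a real surface $M\subset\C^2$ is an isolated \emph{Cauchy--Riemann (CR) singularity} if the tangent plane is a complex line there and at no nearby point. The basic examples, which go back to Bishop \cite{Bi}, are the real analytic surfaces
\begin{equation}\label{M}
M:\quad z_2=F(z_1,\bar z_1)=|z_1|^2+\gamma(z_1^2+\bar z_1^2)+O(|z_1|^3),\qquad \gamma\ne\tfrac12 .
\end{equation}
For $\gamma>0$, Moser and Webster \cite{MW} encoded the germ $M$ by two holomorphic involutions, exchanged by an anti-holomorphic one. In the \emph{elliptic} case $\gamma<\frac12$ they obtained a convergent normalization. In the \emph{hyperbolic} case $\gamma>\frac12$ small divisors appear, and they showed that the formal normalization can diverge.

Under a Diophantine condition on $\gamma$, Klingenberg \cite{Kl} found a holomorphic curve through a hyperbolic singularity which cuts $M$ along two real curves, and Gong \cite{Go94} proved that formal equivalence to the quadric implies holomorphic equivalence. The latter result fails without an arithmetic condition \cite{Go04,Ch}. The surfaces which are not formally equivalent to the quadric were treated by Stolovitch and Zhao \cite{SZ}, assuming only the absence of resonances. They linearized the involutions on a family of curves modelled on $\{\xi\eta=\om\}$, where $\om$ ranges over a real set of asymptotically full measure. See \cite{GS} for a recent survey.

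The proof in \cite{SZ}, which is the only one we know of, is a long KAM scheme for the involutions. At each step it solves the cohomological equations approximately, using the involution identity, and restores the reality of the frequency by a second transformation. It also has to propagate a cancellation in a ``skew term'', and to exclude parameters for the new frequency. Our aim is to prove the same theorems without any of these operations. We do not iterate on the involutions. We solve instead a factorization problem
\[
\Phi\circ B=A ,
\]
where $\Phi$ is an \emph{arbitrary} map close to the identity, $A$ is to be real, and $B$ is to commute with a fixed \emph{linear} involution.

The ingredients have well-known origins. The linearization of one involution by averaging is due to Cartan and Bochner \cite{Bo}, and Gong \cite{Go04} builds examples by writing a Moser--Webster involution as a conjugate of a linear one. Passing from an additive splitting to a compositional one by a quadratic iteration is the pattern of Cartan's lemma on holomorphic matrices and of Forstneri\v c's splitting lemma \cite[Theorem 4.1]{Fo}, where there are no small divisors. A normal form of high order followed by polar coordinates is the classical way to apply twist theorems at an elliptic fixed point; see Moser \cite{Mo} and, for reversible maps, Sevryuk \cite{Se}. The use of truncated Fourier series on shrinking complex neighborhoods of a set of frequencies comes from Arnold \cite{Ar}, and smooth conjugacy over a Cantor set of frequencies from Lazutkin \cite{La} and P\"oschel \cite{Po}. What we add is the reduction to a factorization problem, and the solution of that problem. None of the results just mentioned is used as a black box. We take for granted only the Moser--Webster involutions and their formal normal form, in terms of which the theorems are stated.

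\section{Main results}\label{sec-main}

We use the maximum norm on $\C^2$, and set $\rho(\xi,\eta):=(\bar\xi,\bar\eta)$. Let $\tau_1$ be a germ of holomorphic involution of $(\C^2,0)$ with linear part
\begin{equation}\label{linear}
\ell(\xi,\eta)=\bigl(e^{\frac{\ii}2\lambda}\eta,\ e^{-\frac{\ii}2\lambda}\xi\bigr),\qquad \lambda/\pi\in\R\setminus\Q ,
\end{equation}
and let $\tau_2:=\rho\circ\tau_1\circ\rho$ and $\sigma:=\tau_1\circ\tau_2$. To a power series $\alpha$ in one variable we attach the involution
\[
T_\alpha(\xi,\eta):=\bigl(e^{\ii\alpha(\xi\eta)}\eta,\ e^{-\ii\alpha(\xi\eta)}\xi\bigr).
\]
By \cite[Lemma 3.2, Theorem 3.4]{MW}, there is a formal map $\hat\Psi$, tangent to the identity and with real coefficients, such that
\[
\hat\Psi^{-1}\circ\tau_1\circ\hat\Psi(\xi,\eta)=\bigl(\Lambda(\xi\eta)\eta,\ \Lambda(\xi\eta)^{-1}\xi\bigr),\qquad \Lambda\bar\Lambda=1 .
\]
Here $\Lambda$ is a formal series and $\bar\Lambda$ is the series with conjugate coefficients. Thus $\Lambda=e^{\ii\hat\alpha}$ for a real formal series $\hat\alpha$ with $\hat\alpha(0)=\lambda/2$, and the normal form is $T_{\hat\alpha}$. The pair $\{\tau_1,\tau_2\}$ is \emph{non-degenerate} if $\Lambda$ is not constant, that is,
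\begin{equation}\label{nd}
\hat\alpha(t)=\tfrac\lambda2+c\,t^s+O(t^{s+1}),\qquad c\in\R\setminus\{0\},\quad s\ge1 .
\end{equation}

\subsection{KAM-like theorem for the pair of involutions}
For $R>0$ and $\om\in\R$, put
\[
\Delta_R:=\{|\xi|,|\eta|<R\},\qquad \CC_\om^R:=\{(\xi,\eta)\in\Delta_R:\ \xi\eta=\om\}.
\]
We write $|\CO|$ for the Lebesgue measure of $\CO\subset\R$, and $\|\cdot\|_{C^m}$ for the supremum over $\C^2=\R^4$ of all partial derivatives of order at most $m$. The following statement contains \cite[Theorem 2.1]{SZ}.

\begin{thm}\label{thm-main}
Assume \eqref{nd} and fix an integer $m\ge1$. There are a real polynomial $\alpha$ with $\alpha(0)=\lambda/2$, a polynomial map $\check\Psi$ of $(\C^2,0)$, tangent to the identity and with real coefficients, and a constant $C$, with the following property. For every small enough $R>0$ there are a compact set $\CO(R)\subset\{\om\in\R: R^3\le|\om|<R^2\}$ and a $C^\infty$ map $\phi:\C^2\to\C^2$ such that
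\begin{equation}\label{sizes}
|\CO(R)|\ge 2R^2-CR^3,\qquad \|\phi\|_{C^m}\le R^{3m},
\end{equation}
and such that, for each $\om\in\CO(R)$, the map
\[
\Psi_\om:=\check\Psi\circ(\Id+\phi)|_{\CC_\om^R}:\ \CC^R_\om\longrightarrow\Delta_{R^{1/2}}
\]
is a holomorphic embedding which commutes with $\rho$ and satisfies
\begin{equation}\label{conj}
\begin{aligned}
\tau_1\circ\Psi_\om(\xi,\eta)&=\Psi_\om\bigl(e^{\frac\ii2\mu_\om}\eta,\ e^{-\frac\ii2\mu_\om}\xi\bigr),\\
\tau_2\circ\Psi_\om(\xi,\eta)&=\Psi_\om\bigl(e^{-\frac\ii2\mu_\om}\eta,\ e^{\frac\ii2\mu_\om}\xi\bigr),\\
\sigma\circ\Psi_\om(\xi,\eta)&=\Psi_\om\bigl(e^{\ii\mu_\om}\xi,\ e^{-\ii\mu_\om}\eta\bigr)
\end{aligned}
\end{equation}
on $\CC_\om^R$, where $\mu_\om:=2\alpha(\om)\in\,]\lambda-\frac\pi4,\lambda+\frac\pi4[$.
\end{thm}

\begin{remark}\label{rem-whitney}
By \eqref{sizes}, $|\CO(R)|/2R^2\to1$ as $R\to0$. For small $R$, the map $\check\Psi$ is biholomorphic on $\Delta_{2R}$, and $\Id+\phi$ is a diffeomorphism of $\C^2$ sending $\Delta_R$ into $\Delta_{2R}$. Hence all the $\Psi_\om$ are restrictions of a single $C^\infty$ embedding $\Psi:=\check\Psi\circ(\Id+\phi)$ of $\Delta_R$.

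In particular, $\mu_\om$ and $\phi_\om:=\phi|_{\CC_\om^R}$ are $C^\infty$ in $\om$ in the sense of Whitney, and $\phi_\om$ is small in that sense. Explicitly, compare the curves near $\om_0\in\CO(R)$ by means of $(\xi,\eta)\mapsto(\om\xi/\om_0,\eta)$, as in \cite{SZ}. Then $\phi(\om\xi/\om_0,\eta)$ is a $C^\infty$ function of $\om\in\R$, and for $j\le m$ its $j$-th derivative is $O(R^{3m-2j})$, uniformly on $\CC^R_{\om_0}$. The smoothness obtained in \cite{SZ} is of order less than $16s$.
\end{remark}

\noindent{\it Sketch of proof of Theorem \ref{thm-main}.}
We truncate $\hat\Psi$ and $\hat\alpha$ at a high order to get $\check\Psi$ and $\alpha$. Averaging gives a holomorphic germ $G$, very close to the identity, such that $\check\Psi\circ G$ conjugates $T_\alpha$ to $\tau_1$. Its only defect is that it need not commute with $\rho$. We are free to compose it on the right with any map commuting with $T_\alpha$, and we use this freedom to remove the defect. In the coordinates $x=\frac12\log(\xi/\eta)$ and $y=\alpha(\xi\eta)$, the map $\rho$ is still complex conjugation, while $T_\alpha$ becomes the linear map $T(x,y)=(\ii y-x,y)$. The linearized problem is then to write a vector field as the sum of a real one and a $T$-invariant one. For Diophantine $y$ this has no obstruction, and Newton's method applies.

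\subsection{Holomorphic hyperbolas on the surface}
Let $M$ be given by \eqref{M} with $\gamma>\frac12$. Its complexification has coordinates $(z_1,w_1)$ and carries the maps
\[
\rho(z_1,w_1)=(\bar w_1,\bar z_1),\qquad \pi_1(z_1,w_1)=(z_1,F(z_1,w_1)).
\]
The map $\pi_1$ is a real analytic diffeomorphism from $\Fix\rho$ onto $M$. By the Morse lemma with a parameter, $F=F_0(z_1)+v^2$ in suitable coordinates $(z_1,v)$. So the fibers of $\pi_1$ near $0$ are exactly the orbits of $\tau_1:(z_1,v)\mapsto(z_1,-v)$, which is the Moser--Webster involution. In suitable coordinates $(\xi,\eta)$, the map $\rho$ is complex conjugation and $\tau_1$ has linear part $\ell$ with $\lambda$ real \cite{MW}. The surface is \emph{non-exceptional} if $\lambda/\pi\notin\Q$, and \eqref{nd} then says that it is not formally equivalent to the quadric.

We recover the geometric theorem of \cite{SZ} in the following form.

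\begin{thm}\label{thm-geo}
Let $M$ be non-exceptional and satisfy \eqref{nd}. For small $R$, the sets
\[
\CS_\om:=\pi_1\circ\Psi_\om(\CC_\om^R),\qquad \om\in\CO(R),
\]
form a Whitney smooth family of connected holomorphic curves. They are pairwise disjoint, so the family is not constant. The map $\pi_1\circ\Psi_\om$ embeds the real hyperbola $H^R_\om:=\CC_\om^R\cap\R^2$ in $M$, and
\[
\CS_\om\cap M=\pi_1\circ\Psi_\om(H_\om^R).
\]
\end{thm}

\begin{proof}
The set $\CC_\om^R$ is an annulus, on which $\pi_1\circ\Psi_\om$ is holomorphic and at most two-to-one. So $\CS_\om$ is a connected holomorphic curve. Whitney smoothness follows from Remark \ref{rem-whitney}. The sets $\Psi(\CC^R_\om)$ are pairwise disjoint, and by \eqref{conj} each is a union of fibers of $\pi_1$. Hence the $\CS_\om$ are pairwise disjoint, and
\[
\CS_\om\cap M=\pi_1\bigl(\Psi_\om(\CC^R_\om)\cap\Fix\rho\bigr).
\]
Since $\Psi_\om$ is an embedding commuting with $\rho$, it maps $H^R_\om$ diffeomorphically onto $\Psi_\om(\CC^R_\om)\cap\Fix\rho$. Finally, $\pi_1$ embeds $\Fix\rho$.
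\end{proof}

Section \ref{sec-pre} introduces the domains and norms. The factorization theorem is stated in Section \ref{sec-fact} and derived there from one iteration step. It is applied to Theorem \ref{thm-main} in Section \ref{sec-proof}. The iteration step is proved in Section \ref{sec-step}.

\section{Preliminaries and notations}\label{sec-pre}

On $\C^2$, with coordinates $z=(x,y)$, we consider the two involutions
\[
\rho(x,y)=(\bar x,\bar y),\qquad T(x,y)=(\ii y-x,\ y).
\]
Fix $L>0$, $0<r_0\le\frac14$, and a non-empty set $D\subset\R$ such that
\begin{equation}\label{dioph}
|\sin ky|\ge r_0\,k^{-2}\qquad\text{for all } y\in D\text{ and all integers } k\ge1 .
\end{equation}
The set $X:=\{|\RE x|\le L\}\times D$ is invariant under $\rho$ and $T$. For $0<r\le r_0$ we use its neighborhood
\[
X_r:=\{|\RE x|<L+r\}\times D_r,\qquad D_r:=\{y\in\C:\ \dist(y,D)<r^8\}.
\]
Let $\CE_r$ be the Banach space of bounded holomorphic maps $X_r\to\C^2$ which are $2\pi\ii$-periodic in $x$, with the supremum norm $\|\cdot\|_r$. We set
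\begin{align*}
\CE_r^\rho&:=\{a\in\CE_r:\ a\circ\rho=\rho\circ a\},\\
\CE_r^T&:=\{b\in\CE_r:\ b\text{ extends holomorphically to }\C\times D_r,\text{ and } b\circ T=T\circ b\}.
\end{align*}
Since $\rho$ and $T$ are additive, $\Id+a$ commutes with $\rho$ for $a\in\CE^\rho_r$, and $\Id-b$ commutes with $T$ on $\C\times D_r$ for $b\in\CE_r^T$.

\begin{lemma}\label{lem-cauchy}
Let $z\in X_{r/2}$ and $|u|,|u'|\le r^8/4$. Then $z+u$ and $z+u'$ lie in $X_r$, and
\[
|f(z+u)-f(z+u')|\le4r^{-8}\|f\|_r\,|u-u'|\qquad\text{for all } f\in\CE_r .
\]
\end{lemma}

\begin{proof}
The closed bidisc with center $z$ and radius $r^8/2$ lies in $X_r$. By Cauchy's inequality on complex lines, the differential of $f$ has norm at most $4r^{-8}\|f\|_r$ on the concentric bidisc of radius $r^8/4$.
\end{proof}

\section{An abstract factorization theorem}\label{sec-fact}

\subsection{Statement}
Given $\eps_0>0$, define
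\[
r_n:=2^{-n}r_0,\qquad \eps_n:=\eps_0^{2^n}.
\]
Below, $r_*\in\,]0,2^{-22}]$ is an absolute constant, fixed in Section \ref{sec-step}. In particular it depends neither on $L$ nor on $D$.

\begin{thm}\label{thm-fact}
Assume $r_0\le r_*$ and $e^{-1/(4r_0)}\le\eps_0\le\frac12$. Let $\Phi=\Id+w$, where $w\in\CE_{r_0}$ and $\|w\|_{r_0}\le r_0^{22}\eps_0$. Then there are maps $A,B:X\to X_{r_0}$ such that
\[
\Phi\circ B=A,\qquad A\circ\rho=\rho\circ A,\qquad B\circ T=T\circ B .
\]
Moreover, $A$ is the limit on $X$ of maps $A_n:X_{r_n}\to X_{r_0}$ with
\begin{equation}\label{An}
A_0=\Id,\qquad A_n-\Id\in\CE_{r_n},\qquad \|A_{n+1}-A_n\|_{r_{n+1}}\le\eps_n .
\end{equation}
\end{thm}

\subsection{Iteration}
The theorem follows from repeated use of the next proposition, which is proved in Section \ref{sec-step}.

\begin{prop}[Main step]\label{prop-step}
Let $r\le r_0\le r_*$ and $e^{-1/(4r)}\le\eps\le1$. If $w\in\CE_r$ and $\|w\|_r\le r^{22}\eps$, then there are $a\in\CE_r^\rho$, $b\in\CE^T_r$ and $w_+\in\CE_{r/2}$ such that
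\begin{gather}
(\Id+w)\circ(\Id-b)=(\Id+a)\circ(\Id+w_+)\quad\text{on }X_{r/2},\label{step}\\
\|a\|_r,\ \|b\|_r\le r^9\eps,\qquad \|w_+\|_{r/2}\le(r/2)^{22}\eps^2 .\notag
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-fact}]
The hypotheses of the proposition pass from $(w,r,\eps)$ to $(w_+,r/2,\eps^2)$. Starting from $w_0=w$, we thus obtain $a_n\in\CE^\rho_{r_n}$, $b_n\in\CE^T_{r_n}$ and $w_n\in\CE_{r_n}$ for all $n$, each of norm at most $r_n^9\eps_n\le r_{n+1}^8/4$. By Lemma \ref{lem-cauchy}, the maps $\Id+a_n$, $\Id-b_n$ and $\Id+w_n$ send $X_{r_{n+1}}$ into $X_{r_n}$, and $X_{r_{n+2}}$ into $X_{r_{n+1}}$. We can therefore define $A_n,B_n:X_{r_n}\to X_{r_0}$ by
\[
A_0=B_0=\Id,\qquad A_{n+1}=A_n\circ(\Id+a_n),\qquad B_{n+1}=B_n\circ(\Id-b_n),
\]
and \eqref{step} gives, by induction,
\begin{equation}\label{partial}
\Phi\circ B_n=A_n\circ(\Id+w_n)\qquad\text{on }X_{r_{n+1}} .
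\end{equation}
On $X$, the map $A_n$ commutes with $\rho$ and $B_n$ commutes with $T$, because their factors do.

Both $A_n-\Id$ and $B_n-\Id$ belong to $\CE_{r_n}$ and have norm at most $\sum_jr_j^9\eps_j\le r_0^9$. For $z\in X_{r_{n+1}}$ and $|u|\le r_n^9\eps_n$, Lemma \ref{lem-cauchy} then gives
\[
|A_n(z+u)-A_n(z)|,\ |B_n(z+u)-B_n(z)|\le(1+4r_n^{-8})\,r_n^9\eps_n\le\eps_n .
\]
Taking $u=a_n(z)$ and $u=-b_n(z)$, we get \eqref{An} and the uniform convergence of $A_n$ and $B_n$ on $X$. The limits $A$ and $B$ have the required symmetries. They are within $r_0^9$ of the identity, so they take values in $X_{r_0}$. Taking $u=w_n(z)$, we see that \eqref{partial} becomes $\Phi\circ B=A$ in the limit.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

In this section $C$ denotes constants independent of $R$, and $R$ is small enough.

\subsection{Preliminary normalization}
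Let $N:=300\,ms$, and let $\check\Psi$ and $\alpha$ be the Taylor polynomials of degree $N$ of $\hat\Psi$ and $\hat\alpha$. The holomorphic involutions $\check\tau:=\check\Psi^{-1}\circ\tau_1\circ\check\Psi$ and $T_\alpha$ have the same $N$-jet at $0$.

If $\tau$ is any involution with linear part $\ell$, then $h_\tau:=\frac12(\Id+\ell\circ\tau)$ is tangent to the identity and satisfies $h_\tau\circ\tau=\ell\circ h_\tau$. Hence the holomorphic germ $G:=h_{\check\tau}^{-1}\circ h_{T_\alpha}$ satisfies
\begin{equation}\label{G}
\check\tau\circ G=G\circ T_\alpha,\qquad G=\Id+O(|(\xi,\eta)|^N).
\end{equation}
It is enough to treat positive $\om$, in the following form.

\begin{prop}\label{prop-plus}
Let $\alpha(t)=\alpha(0)+ct^s+\cdots$ be a real polynomial with $c\neq0$, and let $\check\tau$ and $G$ be holomorphic germs satisfying \eqref{G}. For small $R$, there are a compact set $\CO^+\subset[R^3,R^2-R^3]$ and a $C^\infty$ map $\phi^+:\C^2\to\C^2$, supported in $\{\RE(\xi\eta)>0\}$, with
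\[
|\CO^+|\ge R^2-CR^3,\qquad \|\phi^+\|_{C^m}\le R^{3m},
\]
such that on each $\CC^R_\om$, $\om\in\CO^+$, the map $\psi=\Id+\phi^+$ is holomorphic and
\begin{equation}\label{psi}
\psi\circ\rho=\rho\circ\psi,\qquad \check\tau\circ\psi=\psi\circ T_\alpha .
\end{equation}
\end{prop}

Let us deduce Theorem \ref{thm-main}. The reflection $S(\xi,\eta):=(\xi,-\eta)$ commutes with $\rho$, exchanges $\CC^R_\om$ and $\CC^R_{-\om}$, and conjugates $T_\alpha$ to $T_{\tilde\alpha}$, where $\tilde\alpha(t)=\alpha(-t)+\pi$. We apply the proposition also to $\tilde\alpha$, $S\circ\check\tau\circ S$ and $S\circ G\circ S$, and conjugate back. This gives a set $\CO^-$ of negative parameters and a map $\phi^-$ supported in $\{\RE(\xi\eta)<0\}$, with the same properties. Put
\[
\CO(R):=\CO^+\cup\CO^-,\qquad \phi:=\phi^++\phi^- .
\]
Then \eqref{sizes} holds. By \eqref{psi}, $\Psi_\om$ commutes with $\rho$ and satisfies the first identity in \eqref{conj}. Conjugating by $\rho$ gives the second identity, and composing the two gives the third. As noted in Remark \ref{rem-whitney}, $\Psi_\om$ is an embedding, with values in $\check\Psi(\Delta_{2R})\subset\Delta_{R^{1/2}}$. Finally, $\mu_\om=\lambda+O(R^2)$.

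The remainder of this section proves Proposition \ref{prop-plus}.

\subsection{The parameters and the coordinates}
Set
\[
r_0:=R^{3s},\qquad J:=[R^3,R^2-R^3],\qquad V:=\{t\in\C:\ \dist(t,J)<R^4\}.
\]
On $V$ we have $R^3/2\le|t|\le R^2$ and $\arg t=O(R)$. Since $\alpha'(t)=cst^{s-1}(1+O(t))$, it follows that $\RE(\alpha'/c)\ge R^{3s-3}/C$ on $V$. As $V$ is convex, integration along segments gives
\begin{equation}\label{twist}
|\alpha(t)-\alpha(t')|\ge C^{-1}R^{3s-3}|t-t'|\ge r_0|t-t'|,\qquad t,t'\in V .
\end{equation}

We choose the parameters once and for all:
\[
\CO^+:=\{\om\in J:\ |\sin k\alpha(\om)|\ge r_0k^{-2}\text{ for all }k\ge1\},\qquad D:=\alpha(\CO^+).
\]
These sets are compact, and \eqref{dioph} holds. The interval $\alpha(J)$ has length less than $\pi$, so the set of its points with $|\sin ky|<r_0k^{-2}$ has measure at most $\pi r_0k^{-2}$. Summing over $k$ and using \eqref{twist}, we get $|J\setminus\CO^+|\le Cr_0R^{3-3s}=CR^3$, which is the measure estimate.

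By \eqref{twist}, $\alpha|_V$ has a holomorphic inverse $\Omega:\alpha(V)\to V$, with Lipschitz constant $r_0^{-1}$. By \eqref{twist} and the open mapping theorem, $\alpha(V)$ contains the disc of radius $r_0R^4$ around each point of $\alpha(J)$. Hence
\begin{equation}\label{inside}
D_{r_0}\subset\alpha(V),\qquad \dist(\Omega(y),J)\le r_0^7\quad\text{for }y\in D_{r_0}.
\end{equation}
Let $\kappa:=\sqrt\Omega$ be the principal square root, and define
\[
\Pi(x,y):=\bigl(\kappa(y)e^{x},\ \kappa(y)e^{-x}\bigr),\qquad (x,y)\in\C\times\alpha(V).
\]
This map induces a biholomorphism from $(\C/2\pi\ii\Z)\times\alpha(V)$ onto $\{\xi\eta\in V\}$, under which $y=\alpha(\xi\eta)$. Since $\kappa(\bar y)=\overline{\kappa(y)}$, we have
\begin{equation}\label{Pi}
\Pi\circ\rho=\rho\circ\Pi,\qquad \Pi\circ T=T_\alpha\circ\Pi .
\end{equation}

Define $L$ by $e^L=2R^{-1/2}$, and let $X$ and $X_r$ be as in Section \ref{sec-pre}. We have $R^{3/2}/2\le\RE\kappa\le|\kappa|\le R$, so $\kappa$ has Lipschitz constant $R^{-3/2}r_0^{-1}$. On the strip $|\RE x|<L+r_0$, the functions $e^{\pm x}$ and their derivatives are bounded by $CR^{-1/2}$. Consequently, on $X_{r_0}$,
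\begin{gather}
R^2/C\le|\kappa(y)e^{\pm x}|\le CR^{1/2},\label{modulus}\\
|\Pi(z)-\Pi(z')|\le CR^{-2}r_0^{-1}|z-z'|\le r_0^{-2}|z-z'| .\label{lip}
\end{gather}

\subsection{Application of the factorization theorem}
By \eqref{G} and \eqref{modulus}, each component of $G\circ\Pi$ on $X_{r_0}$ is the corresponding component of $\Pi$ multiplied by $1+O(R^{N/2-2})$. Taking principal logarithms, we write
\[
G\circ\Pi=\bigl(\kappa e^{x+f},\ \kappa e^{-x+g}\bigr),\qquad |f|,|g|\le CR^{N/2-2},
\]
with $f$ and $g$ holomorphic on $X_{r_0}$ and $2\pi\ii$-periodic in $x$. By \eqref{inside}, $\Omega(y)e^{f+g}$ lies in $V$. Therefore the map
\[
\Phi(x,y):=\Bigl(x+\tfrac12(f-g),\ \alpha\bigl(\Omega(y)e^{f+g}\bigr)\Bigr)
\]
satisfies $\Pi\circ\Phi=G\circ\Pi$ on $X_{r_0}$. Moreover $\Phi-\Id\in\CE_{r_0}$ and, with $\eps_0:=r_0^{12m}$,
\[
\|\Phi-\Id\|_{r_0}\le CR^{N/2-2}\le R^{102ms}\le r_0^{22}\eps_0 .
\]
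For small $R$ we also have $r_0\le r_*$ and $e^{-1/(4r_0)}\le\eps_0\le\frac12$. Let $A$, $B$ and $A_n$ be given by Theorem \ref{thm-fact}. On $X$ we have $\Pi\circ A=G\circ\Pi\circ B$. The left-hand side shows that this map commutes with $\rho$. The right-hand side, with \eqref{G} and \eqref{Pi}, gives
\begin{equation}\label{key}
\check\tau\circ\Pi\circ A=G\circ T_\alpha\circ\Pi\circ B=G\circ\Pi\circ B\circ T=\Pi\circ A\circ T .
\end{equation}

We now return to the variables $(\xi,\eta)$. Consider the compact set
\[
E:=\{\xi\eta\in\CO^+,\ |\xi|,|\eta|\le R\},
\]
and let $U_n$ be its open $r_n^8$-neighborhood. If $(\xi,\eta)\in U_n$, then $|\xi\eta-\om|\le3Rr_n^8$ for some $\om\in\CO^+$. So $\xi\eta\in V$ and $(\xi,\eta)=\Pi(x,y)$, where
\[
|y-\alpha(\om)|\le CRr_n^8<r_n^8,\qquad e^{|\RE x|}=\frac{\max(|\xi|,|\eta|)}{|\xi\eta|^{1/2}}\le e^L .
\]
Thus $U_n\subset\Pi(X_{r_n})$, and in the same way $E\subset\Pi(X)$. Since $A_n-\Id$ is periodic, the relation $\psi_n\circ\Pi=\Pi\circ A_n$ defines a holomorphic map $\psi_n$ on $U_n$. By \eqref{An} and \eqref{lip},
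\begin{equation}\label{psin}
\psi_0=\Id,\qquad |\psi_{n+1}-\psi_n|\le r_0^{-2}\eps_n\quad\text{on }U_{n+1}.
\end{equation}
Hence $\psi_n$ converges uniformly on $E$ to a map $\psi$, which is holomorphic on each $\CC^R_\om\subset E$ and satisfies $\psi\circ\Pi=\Pi\circ A$. The identities \eqref{psi} follow from \eqref{Pi}, \eqref{key} and $A\circ\rho=\rho\circ A$.

\subsection{Whitney smoothness}
It remains to extend $\psi-\Id$ from $E$ to $\C^2$. By mollifying indicator functions, choose $C^\infty$ functions $\chi_n$ which equal $1$ on $E$, are supported within distance $r_{n+1}^8/2$ of $E$, and satisfy $\|\chi_n\|_{C^j}\le C_jr_n^{-8j}$. Here and below $C_j$ denotes constants depending only on $j$. Put
\[
\phi^+:=\sum_{n\ge0}\chi_n\cdot(\psi_{n+1}-\psi_n).
\]
We have $\eps_n\le2^{1-2^n}\eps_0$. So \eqref{psin}, Cauchy's inequalities and the Leibniz rule give, for every $j$,
\[
\sum_{n\ge0}\|\chi_n\cdot(\psi_{n+1}-\psi_n)\|_{C^j}\le C_j\,r_0^{-2}\sum_{n\ge0}r_n^{-8j}\eps_n\le C_j\,r_0^{-8j-2}\eps_0\sum_{n\ge0}2^{8jn+1-2^n}<\infty .
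\]
Thus $\phi^+$ is $C^\infty$, and $\|\phi^+\|_{C^m}\le Cr_0^{4m-2}\le r_0^m\le R^{3m}$. It equals $\psi-\Id$ on $E$ and is supported in $U_0\subset\{\RE(\xi\eta)>0\}$. This proves Proposition \ref{prop-plus}.\qed

\section{The cohomological equation -- Proof of Proposition \ref{prop-step}}\label{sec-step}

In this section $C$ denotes absolute constants.

\subsection{Additive splitting}
\begin{lemma}\label{lem-split}
Let $r\le r_0$. For every $w\in\CE_r$ there are $a\in\CE_r^\rho$ and $b\in\CE_r^T$ such that
\[
\|a\|_r,\ \|b\|_r\le Cr^{-12}\|w\|_r,\qquad \|w-a-b\|_{r/2}\le Cr^{-1}e^{-1/(2r)}\|w\|_r .
\]
\end{lemma}

\begin{proof}
For a holomorphic function $f$ on $D_r$, with scalar, vector or matrix values, set
\[
\bar f(y):=\overline{f(\bar y)},\qquad \Re f:=\tfrac12(f+\bar f),\qquad \Im f:=\tfrac1{2\ii}(f-\bar f).
\]
These functions are holomorphic on $D_r$ and bounded by $\sup|f|$. Call $f$ \emph{real} if $\Im f=0$. Both $\Re f$ and $\Im f$ are real.

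In this proof, subscripts denote Fourier coefficients. By Cauchy's inequalities,
\[
w=\sum_{k\in\Z}w_k(y)e^{kx},\qquad \sup_{D_r}|w_k|\le e^{-|k|(L+r)}\|w\|_r .
\]
Let $K:=r^{-2}$. We look for
\[
a=\sum_{|k|\le K}a_k(y)e^{kx},\qquad b=\sum_{|k|\le K}b_k(y)e^{kx},\qquad b_k:=w_k-a_k .
\]
Whatever the $a_k$ are,
\[
\|w-a-b\|_{r/2}\le2\|w\|_r\sum_{k>K}e^{-kr/2}\le Cr^{-1}e^{-1/(2r)}\|w\|_r .
\]
The map $a$ commutes with $\rho$ if all the $a_k$ are real. The map $b$ commutes with $T$ if $b_{-k}=e^{\ii ky}Tb_k$ for all $k$. As $T^2=\Id$, the conditions for $k$ and $-k$ are equivalent. We therefore need real solutions of
\begin{equation}\label{coho}
a_{-k}-e^{\ii ky}Ta_k=h_k,\qquad h_k:=w_{-k}-e^{\ii ky}Tw_k,\qquad 0\le k\le K .
\end{equation}

For $k=0$, note that $(\Id-T)(u,v)=(2u-\ii v,0)$. Hence $h_0=(p,0)$ for some function $p$, and $a_0:=(\frac12\Re p,-\Im p)$ is a real solution.

For $1\le k\le K$, consider the real matrix
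\[
S_k:=\Im\bigl(e^{\ii ky}T\bigr)=\begin{pmatrix}-\sin ky&\cos ky\\0&\sin ky\end{pmatrix}.
\]
If $y\in D_r$, then $|ky-ky_0|\le r^6$ for some $y_0\in D$. So $|e^{\pm\ii ky}|\le2$ and, by \eqref{dioph},
\[
|\sin ky|\ge r^5-2r^6\ge r^5/2 .
\]
Thus $S_k^{-1}$ is holomorphic, real, and bounded by $Cr^{-10}$ on $D_r$. Define
\[
a_k:=-S_k^{-1}\,\Im h_k,\qquad a_{-k}:=h_k+e^{\ii ky}Ta_k .
\]
Then \eqref{coho} holds, $a_k$ is real, and $\Im a_{-k}=\Im h_k+S_ka_k=0$.

In all cases $|a_k|,|b_k|\le Cr^{-10}e^{-|k|(L+r)}\|w\|_r$ on $D_r$. The sums defining $a$ and $b$ have at most $3r^{-2}$ terms, so $\|a\|_r,\|b\|_r\le Cr^{-12}\|w\|_r$.
\end{proof}

\begin{remark}
The off-diagonal entry of $S_k$ records the dependence of the frequency on $\xi\eta$. In \cite{SZ} this dependence produces an error of first order, which is controlled through the skew term. Here it is part of the linear equation, and its only effect is to square the small divisor.
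\end{remark}

\subsection{The new error}
We now prove Proposition \ref{prop-step}. Each inequality below holds for $r\le r_*$, provided that the absolute constant $r_*\le2^{-22}$ is small enough. This is how $r_*$ is chosen.

Take $a$ and $b$ from Lemma \ref{lem-split}, and put $d:=w-a-b$. Since $\|w\|_r\le r^{22}\eps$ and $e^{-1/(4r)}\le\eps$,
\[
\|a\|_r,\ \|b\|_r\le Cr^{10}\eps\le r^9\eps,\qquad \|d\|_{r/2}\le Cr^{21}e^{-1/(4r)}\eps^2\le r^{24}\eps^2 .
\]
Equation \eqref{step} says that $w_+$ is a fixed point of
\[
\mathcal F(v):=d+\bigl[w\circ(\Id-b)-w\bigr]-\bigl[a\circ(\Id+v)-a\bigr].
\]
By Lemma \ref{lem-cauchy}, $\mathcal F$ maps the ball $\{v\in\CE_{r/2}:\|v\|_{r/2}\le r^{23}\eps^2\}$ to $\CE_{r/2}$, with Lipschitz constant at most $4r^{-8}\|a\|_r\le4r\le\frac12$. The same lemma gives
\[
\|\mathcal F(0)\|_{r/2}\le\|d\|_{r/2}+4r^{-8}\|w\|_r\|b\|_r\le Cr^{24}\eps^2\le\tfrac12r^{23}\eps^2 .
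\]
So $\mathcal F$ is a contraction of this ball into itself. Its fixed point $w_+$ satisfies \eqref{step}, and $\|w_+\|_{r/2}\le r^{23}\eps^2\le(r/2)^{22}\eps^2$. This proves Proposition \ref{prop-step}, and completes the proof of Theorems \ref{thm-main} and \ref{thm-geo}.\qed

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Proof of a theorem of A. N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian}, Russian Math. Surveys \textbf{18} (1963), no. 5, 9--36.

\bibitem{Bi} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{Bo} S. Bochner, \emph{Compact groups of differentiable transformations}, Ann. of Math. (2) \textbf{46} (1945), 372--381.

\bibitem{Ch} D. Chen, \emph{Sharpness of the Brjuno condition for hyperbolic Bishop surfaces}, arXiv:2611.30985.

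\bibitem{Fo} F. Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{Go94} X. Gong, \emph{On the convergence of normalizations of real analytic surfaces near hyperbolic complex tangents}, Comment. Math. Helv. \textbf{69} (1994), 549--574.

\bibitem{Go04} X. Gong, \emph{Existence of real analytic surfaces with hyperbolic complex tangent that are formally but not holomorphically equivalent to quadrics}, Indiana Univ. Math. J. \textbf{53} (2004), 83--95.

\bibitem{GS} X. Gong and L. Stolovitch, \emph{A survey on normal forms of real submanifolds with CR singularity}, arXiv:2605.13157.

\bibitem{Kl} W. Klingenberg, \emph{Asymptotic curves on real analytic surfaces in $\C^2$}, Math. Ann. \textbf{273} (1985), 149--162.

\bibitem{La} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. \textbf{7} (1973), 185--214.

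\bibitem{Mo} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{MW} J. Moser and S. M. Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. \textbf{150} (1983), 255--296.

\bibitem{Po} J. P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor sets}, Comm. Pure Appl. Math. \textbf{35} (1982), 653--696.

\bibitem{Se} M. B. Sevryuk, \emph{Reversible systems}, Lecture Notes in Math. 1211, Springer, Berlin, 1986.

\bibitem{SZ} L. Stolovitch and Z. Zhao, \emph{Geometry of hyperbolic Cauchy--Riemann singularities and KAM-like theory for holomorphic involutions}, Math. Ann. \textbf{386} (2023), 587--672; arXiv:2203.14584.

\end{thebibliography}

\end{document}
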